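\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{shuffle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\UP}{\widehat{U\mathfrak P_5}}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\sha}{\shuffle}
\newcommand{\pair}[2]{\langle #1\mid #2\rangle}

\title{Pentagon and confluence in a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Furusho's theorem that Drinfeld's pentagon equation is equivalent to the confluence relations of Hirose and Sato. Both conditions turn out to be one identity in a free algebra on three letters.
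\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two conditions on a series in two non-commuting variables are compared in this note:
\begin{itemize}
\item the pentagon equation (\cite{Dr}), which underlies the theory of associators;
\item the confluence relations (\cite{HS}), which arise from iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ in the limit $z\to1$.
\end{itemize}
Furusho \cite{F22} proved that they are equivalent. We give a proof that uses only words and commutators.

Put $F=\Q\langle\langle f_0,f_1\rangle\rangle$. A series $\varphi\in F$ is \emph{commutator group-like} if $\log\varphi$ is a Lie series without linear terms. The Lie algebra $\mathfrak P_5$ has generators $t_{ij}=t_{ji}$ $(i,j\in\Z/5)$ of degree one, subject to
$$
t_{ii}=0,\qquad \sum\nolimits_j t_{ij}=0,\qquad
[t_{ij},t_{kl}]=0\ \text{ if }\{i,j\}\cap\{k,l\}=\emptyset .
$$
With $\varphi_{ijk}=\varphi(t_{ij},t_{jk})$, the \emph{pentagon equation} is the identity
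\begin{equation}\label{eq:pentagon}
\varphi_{345}\,\varphi_{512}\,\varphi_{234}\,\varphi_{451}\,\varphi_{123}=1
\end{equation}
in the completed enveloping algebra $\UP$. The space $\I_\CF$ of confluence relations and the pairing $\pair{\cdot}{\cdot}$ are recalled in \S\ref{sec:CF}.

\begin{thm}[{\cite[Theorem 1]{F22}}]\label{thm:main}
For a commutator group-like series $\varphi\in F$, equation \eqref{eq:pentagon} holds if and only if $\pair{l}{\varphi}=0$ for every $l\in\I_\CF$.
\end{thm}

The descriptions of associators and of $GRT_1$ by confluence relations in \cite[Corollary 2]{F22} follow at once. Hirose \cite{H26} has recently used the theorem in a proof of the Deligne--Drinfeld conjecture.

The proof in \cite{F22} is, to our knowledge, the only earlier proof of the full equivalence. It works in the reduced bar algebra of $\mathcal M_{0,5}$, and relies on the two decompositions of that algebra due to Oi and Ueno \cite{OU} and on differential equations of multiple polylogarithms. Its second half also needs the theorem of \cite{HS} that the confluence relations imply duality. We use none of these.

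Instead, we observe that the transposes of the Hirose--Sato differential operators are given by left and right multiplications in $\UP$. They act on the free subalgebra $\Q\langle\langle f_0,f_z,f_1\rangle\rangle$. For a suitable basis $D_\infty,D_1$ of their span, the pentagon equation becomes
\begin{equation}\label{eq:free}
\varphi(f_1,-f_z-f_1)^{-1}\,\varphi(f_0,f_z+f_1)
=\varphi(D_\infty,D_1)\bigl(\varphi(f_0,f_1)\bigr).
\end{equation}
The left side computes the limit $z\to1$, and the right side visibly annihilates the standard relations of \cite{HS}. This gives one implication. For the other, we apply a projector that carries the left side to the right side. Apart from generalities on Hopf algebras and the facts needed to define $\I_\CF$, we quote only that $t_{15},t_{35},t_{45}$ generate a free Lie algebra.

Several ingredients have precedents. Proposition \ref{prop:lambda} is a version of the key formula of \cite[\S3.4]{F22}, proved with the same splitting into two factors. Lemma \ref{lem:transpose} takes the place of \cite[\S3.2]{F22}. Related dual statements occur in \cite[\S4]{H23}, on the way to a level two analogue of Theorem \ref{thm:forward}, and in \cite[\S3]{H26}. Our projector is the transpose of the map $\varphi_\sha$ of \cite[\S2.3]{HS}, and Lemma \ref{lem:standard} is due to Hirose and Sato; we reprove it. Erasing a strand to get the 2-cycle relation is a device from \cite{F10}. The action of infinitesimal braids on a free algebra is classical (\cite{Ih}), and associators are evaluated on it in \cite{AET}. A formula similar in spirit to \eqref{eq:free}, for the linearized pentagon in characteristic two and a different representation, appears in Willwacher's account \cite[\S3.2]{W} of OpenAI's proof of the Deligne--Drinfeld conjecture.

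The two implications of Theorem \ref{thm:main} are proved separately, as Theorems \ref{thm:forward} and \ref{thm:converse}.

\section{Confluence relations}\label{sec:CF}

This section collects the definitions of \cite{HS}, with words read in the direction used in \cite{F22}.

Let $\A=\Q\langle e_0,e_1\rangle\subset\A_z=\Q\langle e_0,e_z,e_1\rangle$, and let $\sha$ be the shuffle product. Let $\A_z^0$ be the span of the words that neither begin with $e_1$ nor end with $e_0$, the empty word included. It is a shuffle algebra, with subalgebras
$$
\A_z^{-2}=\Q\oplus e_0\A_ze_1\oplus e_0\A_ze_z,\qquad
\A_z^{-1}=\Q\langle e_z\rangle\cdot\A_z^{-2},\qquad
\mathcal C=\A_z^0\cap\Q\langle e_1,e_z\rangle .
$$
For $\alpha\in\{0,1\}$ define a linear operator on $\A_z$ by
$$
\partial_{z,\alpha}(e_{a_n}\cdots e_{a_1})
=\sum_{i=1}^n\bigl(\delta_{\{a_i,a_{i+1}\},\{z,\alpha\}}-\delta_{\{a_{i-1},a_i\},\{z,\alpha\}}\bigr)\,
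e_{a_n}\cdots\check e_{a_i}\cdots e_{a_1},
$$
where $a_{n+1}=1$, $a_0=0$, and the marked letter is deleted. Let $\Const:\A_z\to\A$ be the substitution $e_z\mapsto0$. The space of \emph{standard relations} is
$$
\I_\ST=\{l\in\A_z^0\mid \Const(\partial_{z,\alpha_1}\cdots\partial_{z,\alpha_r}l)=0
\text{ for all } r\geqslant0,\ \alpha_i\in\{0,1\}\}.
$$

The shuffle product gives isomorphisms $\A_z^{-2}\otimes\mathcal C\simeq\A_z^0$ and $\Q\langle e_z\rangle\otimes\A_z^{-2}\simeq\A_z^{-1}$ (\cite[\S3]{HS}). Let $\tau_z$ be the anti-automorphism of $\A_z$ with
$$
\tau_z(e_0)=e_z-e_1,\qquad \tau_z(e_1)=e_z-e_0,\qquad \tau_z(e_z)=e_z .
$$
Define linear maps $N:\A_z^0\to\A_z^{-1}$ and $\lambda':\A_z^{-1}\to\A$ by
$$
N(u\sha v)=u\sha\tau_z(v),\qquad
\lambda'(e_z^k\sha u)=\delta_{k,0}\,u_{z\to1}
\qquad(u\in\A_z^{-2},\ v\in\mathcal C),
$$
where $u_{z\to1}$ is $u$ with $e_z$ replaced by $e_1$. The space of \emph{confluence relations} is
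$$
\I_\CF=\lambda(\I_\ST),\qquad\text{where }\lambda=\lambda'\circ N .
$$

We identify $F_z=\Q\langle\langle f_0,f_z,f_1\rangle\rangle\supset F$ with the dual of $\A_z$ by letting $\pair{e_{a_n}\cdots e_{a_1}}{u}$ be the coefficient of $f_{a_n}\cdots f_{a_1}$ in $u$. The coproduct $\Delta$ for which the $f_a$ are primitive is dual to $\sha$. Thus a group-like series is the same thing as a character of $(\A_z,\sha)$.

From now on $\varphi\in F$ is commutator group-like. Since $\log\varphi$ is a Lie series without linear terms, we have the following rules.
\begin{itemize}
\item[(a)] $\varphi(x,y)=1$ if $[x,y]=0$.
\item[(b)] $\varphi(x+x',y+y')=\varphi(x,y)\varphi(x',y')$ if $x,y$ commute with $x',y'$. In particular $\varphi(x,y+c)=\varphi(x,y)$ if $c$ commutes with $x$ and $y$.
\item[(c)] The antipode, which reverses words and changes the sign of each letter, sends $\varphi$ to $\varphi^{-1}$.
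\end{itemize}
We write the left side of \eqref{eq:free} as $\Lambda=\Psi\Phi$, where
$$
\Psi=\varphi(f_1,-f_z-f_1)^{-1},\qquad \Phi=\varphi(f_0,f_z+f_1).
$$
These three series are group-like and have no linear terms.

\section{The pentagon equation yields the confluence relations}

In this section we define $D_\infty$ and $D_1$, interpret the two sides of \eqref{eq:free}, and deduce the first implication.

\begin{thm}\label{thm:forward}
If $\varphi$ satisfies \eqref{eq:pentagon}, then $\pair{\lambda(l)}{\varphi}=0$ for every $l\in\I_\ST$.
\end{thm}

\subsection{Infinitesimal braids and the differential operators}
We first realize the transposes of the $\partial_{z,\alpha}$ inside $\UP$.

Let $\{i,j,k,l,m\}=\Z/5$. Adding the relations $\sum_nt_{pn}=0$ for $p=i,j,k$ and subtracting those for $p=l,m$ gives
\begin{equation}\label{eq:braid}
t_{ij}+t_{ik}+t_{jk}=t_{lm},\qquad\text{and hence}\qquad [t_{ij},t_{ik}+t_{jk}]=0 .
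\end{equation}
The elements
$$
f_0=t_{15},\qquad f_z=t_{35},\qquad f_1=t_{45}
$$
generate a free Lie subalgebra of rank three in $\mathfrak P_5$ (\cite{Ih}; see also \cite[\S1]{F10}). So we may regard $F_z$ as a Hopf subalgebra of $\UP$.

By \eqref{eq:braid}, the derivations $d_0=[t_{13},\,\cdot\,]$ and $d_1=[t_{34},\,\cdot\,]$ satisfy
\begin{equation}\label{eq:d}
d_\alpha f_\alpha=[f_\alpha,f_z],\qquad d_\alpha f_z=[f_z,f_\alpha],\qquad d_\alpha f_{1-\alpha}=0 .
\end{equation}
In particular they preserve $F_z$. Define operators on $F_z$ by
$$
D_0u=d_0u-uf_z,\qquad D_1u=d_1u+f_zu,\qquad D_\infty=-D_0-D_1 .
$$
They raise the degree by one, so they can be substituted into any series. Since $t_{13}+t_{34}+t_{35}=-t_{23}$, we have
\begin{equation}\label{eq:D}
D_\infty u=t_{23}\,u-u\,t_{23},\qquad D_1u=(t_{34}+f_z)\,u-u\,t_{34}.
\end{equation}
Thus $D_\infty$ is a derivation, and by \eqref{eq:d}
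\begin{equation}\label{eq:Dinf}
D_\infty f_0=D_\infty f_1=0,\qquad D_\infty f_z=[f_0+f_1,f_z].
\end{equation}

\begin{lem}\label{lem:transpose}
The operator $D_\alpha$ is the transpose of $\partial_{z,\alpha}$ for $\alpha=0,1$. An element $l\in\A_z^0$ lies in $\I_\ST$ if and only if
$$
\pair{l}{g(D_\infty,D_1)u}=0\qquad\text{for all } g,u\in F .
$$
\end{lem}

\begin{proof}
Give a word $u$ the boundary labels $1$ on the left and $0$ on the right. The transpose of $\partial_{z,\alpha}$ inserts a letter $f_c$ next to a label $b$ with $\{b,c\}=\{z,\alpha\}$. The sign is $+$ for an insertion to the right of $b$ and $-$ for one to its left. If $b$ is the label of a letter of $u$, the effect is to replace $f_b$ by $[f_b,f_c]$, and these terms add up to $d_\alpha u$ by \eqref{eq:d}. The left boundary contributes $f_zu$ when $\alpha=1$, and the right boundary contributes $-uf_z$ when $\alpha=0$. This proves the first claim.

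Consequently, for $u\in F$,
$$
\pair{\Const(\partial_{z,\alpha_1}\cdots\partial_{z,\alpha_r}l)}{u}
=\pair{l}{D_{\alpha_r}\cdots D_{\alpha_1}u}.
$$
The second claim follows, because $D_0,D_1$ and $D_\infty,D_1$ have the same linear span.
\end{proof}

\subsection{The pentagon equation in the free algebra}
We now write the two sides of \eqref{eq:free} in terms of the $\varphi_{ijk}$.

\begin{prop}\label{prop:pentagon}
The series $\varphi(D_\infty,D_1)\varphi\in F_z$ is group-like and has no linear terms. It equals $\Lambda$ if and only if $\varphi$ satisfies \eqref{eq:pentagon}.
\end{prop}

\begin{proof}
By \eqref{eq:braid} we have $t_{12}=t_{34}+f_z+f_1$. Rule (b), applied with $c=t_{12}$, $t_{34}$ and $f_1$ respectively, gives
$$
\varphi_{543}=\varphi(f_1,-f_z-f_1),\qquad
\varphi_{512}=\varphi(f_0,f_z+f_1),\qquad
\varphi_{321}=\varphi(t_{23},t_{34}+f_z).
$$
Left multiplications commute with right multiplications. Hence \eqref{eq:D}, (b) and (c) give
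$$
\varphi(D_\infty,D_1)u=\varphi(t_{23},t_{34}+f_z)\,u\,\varphi(t_{23},t_{34})^{-1}.
$$
As $\varphi=\varphi(f_0,f_1)=\varphi_{154}$, we obtain
$$
\Lambda=\varphi_{543}^{-1}\,\varphi_{512},\qquad
\varphi(D_\infty,D_1)\varphi=\varphi_{321}\,\varphi_{154}\,\varphi_{234}^{-1}.
$$
This proves the first claim, and shows that \eqref{eq:free} is the equation
\begin{equation}\label{eq:pentagon2}
\varphi_{543}^{-1}\,\varphi_{512}\,\varphi_{234}\,\varphi_{154}^{-1}\,\varphi_{321}^{-1}=1 .
\end{equation}

Erasing the second strand defines a homomorphism $\UP\to F$ with
$$
t_{2j}\mapsto0,\qquad t_{15},t_{34}\mapsto f_0,\qquad t_{13},t_{45}\mapsto f_1,\qquad t_{14},t_{35}\mapsto-f_0-f_1 .
$$
By (a), it sends to $1$ every $\varphi_{ijk}$ with an index $2$. So it turns each of \eqref{eq:pentagon} and \eqref{eq:pentagon2} into the 2-cycle relation $\varphi(f_0,f_1)\varphi(f_1,f_0)=1$. Under that relation $\varphi_{kji}^{-1}=\varphi_{ijk}$, and the two equations coincide.
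\end{proof}

\subsection{Evaluation of the map $\lambda$}
It remains to see that $\Lambda$ represents the limit $z\to1$.

\begin{prop}\label{prop:lambda}
For every $l\in\A_z^0$ we have $\pair{\lambda(l)}{\varphi}=\pair{l}{\Lambda}$.
\end{prop}

\begin{proof}
We may take $l=u\sha v$ with $u\in\A_z^{-2}$ and $v\in\mathcal C$. Then
$$
\pair{\lambda(l)}{\varphi}
=\pair{N(l)}{\Phi}
=\pair{u}{\Phi}\pair{v}{\Psi}
=\pair{u}{\Lambda}\pair{v}{\Lambda}
=\pair{l}{\Lambda},
$$
for the following reasons.
\begin{itemize}
\item The character $\Phi$ takes the value $\delta_{k,0}$ on $e_z^k$, by (a), and the value $\pair{w_{z\to1}}{\varphi}$ on any $w$. So it agrees with $\pair{\lambda'(\cdot)}{\varphi}$ on $\A_z^{-1}$, which gives the first equality.
\item The transpose of $\tau_z$ is the anti-automorphism $f_0\mapsto-f_1$, $f_1\mapsto-f_0$, $f_z\mapsto f_0+f_z+f_1$. It fixes $f_z+f_1$, so by (c) it sends $\Phi$ to $\Psi$. Since $\Phi$ is a character, the second equality follows.
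\item Every non-empty word in $u$ begins with $e_0$, and $\Psi$ does not involve $f_0$. So $\pair{u}{\Psi\Phi}=\pair{u}{\Phi}$. Also $v$ does not involve $e_0$, and $\Phi$ becomes $1$ at $f_0=0$. So $\pair{v}{\Psi\Phi}=\pair{v}{\Psi}$. This gives the third equality.
\item The last equality holds because $\Lambda$ is a character.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
For $l\in\I_\ST$, Proposition \ref{prop:lambda}, Proposition \ref{prop:pentagon} and Lemma \ref{lem:transpose} give in turn
\[
\pair{\lambda(l)}{\varphi}=\pair{l}{\Lambda}=\pair{l}{\varphi(D_\infty,D_1)\varphi}=0 .\qedhere
\]
\end{proof}

\section{The confluence relations yield the pentagon equation}

In this section we produce enough standard relations to recover \eqref{eq:free}.

\begin{thm}\label{thm:converse}
If $\pair{\lambda(l)}{\varphi}=0$ for every $l\in\I_\ST$, then $\varphi$ satisfies \eqref{eq:pentagon}.
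\end{thm}

\subsection{A supply of standard relations}
We attach a standard relation to each element of $\A_z^0$ by means of a projector on $F_z$.

Let $\kappa:F_z\to F$ be the substitution $f_z\mapsto0$, and let $\rho:F_z\to\mathrm{End}(F_z)$ be the substitution
$$
f_0\mapsto D_\infty,\qquad f_z\mapsto D_1,\qquad f_1\mapsto0 .
$$
Both are algebra homomorphisms, and $D_\infty\kappa=0$ by \eqref{eq:Dinf}. For $u\in F_z$ with $\Delta u=\sum u'\otimes u''$, put
$$
\Pi(u)=\sum\rho(u')\,\kappa(u''),
$$
the operator $\rho(u')$ being applied to the series $\kappa(u'')$. The map $\Pi$ preserves degrees, so it is the transpose of a linear map $\pi:\A_z\to\A_z$.

\begin{lem}\label{lem:Pi}
{\rm(i)} The map $\Pi$ fixes $F$ pointwise and commutes with $D_\infty$ and $D_1$.

{\rm(ii)} For $u\in F_z$ we have $\Pi(f_1u)=f_1\Pi(u)$ and $\Pi(uf_0)=\Pi(u)f_0$.
\end{lem}

\begin{proof}
(i) If $u\in F$, each $\rho(u')$ is a series in $D_\infty$ alone. Since $D_\infty\kappa=0$, only its constant term contributes, and $\Pi(u)=u$.

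Next, for $u\in F_z$ we have
\begin{equation}\label{eq:rho}
\rho(D_1u)=D_1\rho(u),\qquad \rho(D_\infty u)=D_\infty\rho(u)-\rho(u)D_\infty .
\end{equation}
The first formula holds because $\rho\, d_1=0$, by \eqref{eq:d} and $\rho(f_1)=0$. In the second, both sides obey the Leibniz rule, and they agree on $f_0,f_z,f_1$ by \eqref{eq:Dinf}.

Let $D$ be $D_\infty$ or $D_1$. By \eqref{eq:D} it is a difference of multiplications by primitive elements, so $\Delta D=(D\otimes1+1\otimes D)\Delta$. Its image lies in the closed ideal generated by $f_z$, so $\kappa D=0$. Using \eqref{eq:rho} and $D_\infty\kappa=0$, we get
$$
\Pi(Du)=\sum\rho(Du')\,\kappa(u'')=\sum D\rho(u')\,\kappa(u'')=D\,\Pi(u).
$$

(ii) The element $f_1$ commutes with $t_{23}$ and $t_{34}+f_z$, and $f_0$ commutes with $t_{23}$ and $t_{34}$. By \eqref{eq:D}, every operator $\rho(u')$ therefore commutes with left multiplication by $f_1$ and with right multiplication by $f_0$. Hence
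\begin{align*}
\Pi(f_1u)&=\sum\rho(f_1)\rho(u')\,\kappa(u'')+\sum\rho(u')\bigl(f_1\kappa(u'')\bigr)=f_1\Pi(u),\\
\Pi(uf_0)&=\sum\rho(u')D_\infty\kappa(u'')+\sum\rho(u')\bigl(\kappa(u'')f_0\bigr)=\Pi(u)f_0 ,
\end{align*}
since the first sum vanishes in each line.
\end{proof}

\begin{lem}\label{lem:standard}
If $l\in\A_z^0$, then $l-\pi(l)\in\I_\ST$.
\end{lem}

\begin{proof}
The space $\A_z^0$ is the annihilator of $f_1F_z+F_zf_0$, so $\pi$ preserves it by Lemma \ref{lem:Pi}(ii). By Lemma \ref{lem:Pi}(i), $\Pi$ fixes $g(D_\infty,D_1)u$ for all $g,u\in F$, so $l-\pi(l)$ annihilates these series. Now apply Lemma \ref{lem:transpose}.
\end{proof}

\subsection{Comparison of two characters}
We finish with the help of a familiar fact about shuffle regularization.

\begin{lem}\label{lem:generate}
The algebra $(\A_z,\sha)$ is generated by $\A_z^0$, $e_0$ and $e_1$.
\end{lem}

\begin{proof}
Every word is uniquely of the form $e_1^mve_0^n$ with $v$ a word in $\A_z^0$. It differs from $e_1^m\sha v\sha e_0^n$ by a sum of words with a smaller value of $m+n$. Since $e_a^k$ is the $k$-th shuffle power of $e_a$ divided by $k!$, the claim follows by induction on $m+n$.
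\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By (a) we have $\rho(\Psi)=\kappa(\Psi)=1$. Hence $\rho(\Lambda)=\varphi(D_\infty,D_1)$ and $\kappa(\Lambda)=\varphi$. As $\Delta\Lambda=\Lambda\otimes\Lambda$, this gives
$$
\Pi(\Lambda)=\varphi(D_\infty,D_1)\varphi .
$$
Let $l\in\A_z^0$. By Lemma \ref{lem:standard}, the hypothesis and Proposition \ref{prop:lambda},
$$
0=\pair{\lambda(l-\pi(l))}{\varphi}=\pair{l-\pi(l)}{\Lambda}
=\pair{l}{\Lambda-\varphi(D_\infty,D_1)\varphi}.
$$
Thus $\Lambda$ and $\varphi(D_\infty,D_1)\varphi$ agree on $\A_z^0$. Both are characters of $(\A_z,\sha)$ vanishing on $e_0$ and $e_1$ (see Proposition \ref{prop:pentagon}), so they are equal by Lemma \ref{lem:generate}. The pentagon equation now follows from Proposition \ref{prop:pentagon}.
\end{proof}

Theorems \ref{thm:forward} and \ref{thm:converse} together prove Theorem \ref{thm:main}.

\begin{rem}
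The proof applies unchanged to series $\varphi$ with coefficients in any commutative $\Q$-algebra. It also shows that the confluence relations force the 2-cycle relation, which is the duality relation for $\varphi$. This fact is an input in \cite{F22} and a consequence here.
\end{rem}

\end{document}
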